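# Heavy quarkonia spin splittings in QCD: the gluon condensate in the double ratios of moments to all orders in the Coulomb interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gluon-condensate terms in the double ratios of exponential moments are known at one loop, and at two loops for four currents. Their expansion parameter is not $\alpha_s$ but $y=\frac23\alpha_s\sqrt{4m^2\sigma}$, which is close to one where the sum rules are used. We sum all powers of $y$, at leading order in the quark velocity, for the $S$-wave hyperfine splitting and for the spin-orbit, tensor and spin-spin splittings of the $P$ waves. The calculation requires a non-abelian, spin-dependent singlet-octet vertex that is missing from earlier calculations of the levels. With this vertex, our formulae reproduce the threshold behaviour of the exact two-loop coefficients, and without it they do not. For every Coulombic level, the vertex multiplies the known "external" spin-orbit shift by $-3$. We also discuss the consequences for $M_\Upsilon-M_{\eta_b}$ and for the extraction of $\langle\alpha_sG^2\rangle$ and $\alpha_s$ from spin splittings.

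## The double ratio of moments

In the sum rule approach [1,2], the lowest quarkonium mass in a channel $H$ is obtained from the correlator $\Pi_H$ of a heavy-quark current through

$$
\mathcal L_H(\sigma)=\int dt\,e^{-t\sigma}\,\frac1\pi\,{\rm Im}\,\Pi_H(t),\qquad
\mathcal R_H=-\frac{d}{d\sigma}\ln\mathcal L_H\simeq M_H^2 . \tag{1}
$$

Narison [3] studied the mass splittings with the double ratio

$$
\mathcal R_{HH'}\equiv\frac{\mathcal R_H}{\mathcal R_{H'}}
=1+\Delta_{\rm pert}+\frac{\pi\langle\alpha_sG^2\rangle}{36\,m^4}\,\Delta_G , \tag{2}
$$

where $m$ is the pole mass. He kept $\Delta_{\rm pert}$ to order $\alpha_s$ and $\Delta_G$ to order $\alpha_s^0$. Near threshold, however, each Coulomb exchange brings a factor

$$
y=\tfrac12C_F\alpha_s\sqrt\omega,\qquad \omega=4m^2\sigma,\qquad C_F=\tfrac43 . \tag{3}
$$

At the $S$-wave stability points of [3], $y\simeq0.8$ for charm and $y\simeq1.1$ for bottom. That paper also found that its condensate coefficients disagree with those of the Coulombic levels, and left the disagreement unexplained.

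Three kinds of results go further.

- The exact two-loop condensate coefficients are known for the vector, axial, scalar and pseudoscalar currents [4]. Later sum rule analyses use the condensate term at this order at most [5].
- All Coulomb exchanges have been summed for the *spin-independent* condensate term [6]. Rauh [7] added higher-dimensional condensates and the one-loop potential.
- Spin-dependent shifts of *individual levels* were computed in the framework of Voloshin and Leutwyler [6,8], notably by Titard and Ynduráin [9]. Pineda [10] added the Breit–Fermi corrections to the octet propagator.

Here we obtain the spin-dependent $\Delta_G$ to all orders in $y$. This gives the highest power of $\omega$ at every order in $\alpha_s$, namely the terms $\omega y^j$. The neglected terms are of relative order $\alpha_s$ or $1/\omega$ at fixed $y$. We work at dimension four, with a fixed coupling.

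## Spin-dependent coupling to the vacuum fields

We use the singlet-octet Hamiltonian description [6,11]. Let $T_1,T_2$ be the colour charges of the quark and the antiquark, $D^a=(T_1^a-T_2^a)/2$, and $\mathbf S$ the total spin. Without external fields,

$$
H_0=\frac{\mathbf p^2}{m}+V,\qquad V=\frac{\alpha_s\,T_1\!\cdot\! T_2}{r},
$$

$$
V_{\rm spin}=-\frac{\alpha_sT_1\!\cdot\! T_2}{m^2}\left[\frac{\mathcal T}{r^3}+\frac{4\pi}{3}S^2\delta(\mathbf r)\right]
+P_8\,\frac{\pi\alpha_s}{2m^2}S^2\delta(\mathbf r),\qquad
\mathcal T=\tfrac32\,\mathbf L\!\cdot\!\mathbf S+\tfrac14S_{12}. \tag{4}
$$

The last term of $V_{\rm spin}$ is one-gluon annihilation in the octet channel. For $^3P_{0,1,2}$ one has $\mathbf L\cdot\mathbf S=-2,-1,1$ and $S_{12}=-4,2,-\frac25$.

Constant vacuum fields connect the singlet to the octet through

$$
H_{\rm int}=-g\mathbf E^a\!\cdot\mathbf d^a-\frac{g}{2m}\mathbf B^a\!\cdot(\boldsymbol\sigma_1-\boldsymbol\sigma_2)D^a,\qquad
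\mathbf d^a=\Big(\mathbf r+\frac{\mathbf p\times\mathbf S}{2m^2}\Big)D^a+\frac im[V,D^a]\;\mathbf r\times\mathbf S . \tag{5}
$$

All terms but the last are those of [9]. We have not found the last one in later work either, so we derive it.

Place charge 2 at the origin, in the background $A_0^a=-\mathbf E^a\cdot\mathbf x$. Its Coulomb potential is $a_0^c=gT_2^c/4\pi x$. The adjoint covariant derivative is $(D_0X)^a=\partial_tX^a-gf^{abc}A_0^bX^c$. Ampère's law, linearized in the background and in $a_0$, gives an induced magnetic field $\mathbf b$:

$$
\nabla\times\mathbf b^a=-gf^{abc}\big[(\mathbf E^b\!\cdot\mathbf x)\nabla a_0^c-a_0^c\mathbf E^b\big]
=\alpha_sf^{abc}T_2^c\Big[\frac{\mathbf E^b}{x}+\frac{(\mathbf E^b\!\cdot\mathbf x)\,\mathbf x}{x^3}\Big]. \tag{6}
$$

The divergence-free solution is $\mathbf b^a=\alpha_sf^{abc}T_2^c\,\mathbf E^b\times\hat{\mathbf x}$. Coupling it to the magnetic moment of particle 1, and adding $1\leftrightarrow2$, gives

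$$
-\frac{\alpha_s}{m}f^{abc}T_1^aT_2^c\;g\mathbf E^b\cdot(\hat{\mathbf r}\times\mathbf S).
$$

Since $f^{abc}T_1^aT_2^c=i[T_1\cdot T_2,D^b]$, this is the last term of (5). Using $\mathbf p=\frac i2[\mathbf p^2,\mathbf r]$, we can also write

$$
\mathbf d^a=\mathbf rD^a+\frac{i}{4m}\big[H_0,\;\mathbf r\times\mathbf S\,D^a\big]+\frac{3i}{4m}[V,D^a]\;\mathbf r\times\mathbf S . \tag{7}
$$

Without the new vertex, the coefficient $\frac34$ would be $-\frac14$.

To see that no other operator is needed, count $\alpha_s\sim v$ and $r\sim1/mv$. Relative to the dipole $g\mathbf E\cdot\mathbf r$, the magnetic vertex is of order $v$ and the two spin-dependent electric vertices are of order $v^2$. The potential $V_{\rm spin}$ is of order $v^2$ relative to $H_0$. Spin dependence therefore starts at relative order $v^2$, and the remaining terms do not contribute at that order:

- Gluon exchange in an external magnetic field corrects the magnetic vertex by $\alpha_sv$.
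- Spin-dependent singlet operators with two external fields are of size $\alpha_s g^2G^2r/m^2$, again smaller by $\alpha_sv$.
- Octet-octet vertices and derivatives of the fields raise the dimension of the condensate.
- The average $\langle E^iB^j\rangle$ vanishes.

The nonzero averages are

$$
\langle g^2B^{ai}B^{bj}\rangle=-\langle g^2E^{ai}E^{bj}\rangle=\frac{\pi}{24}\langle\alpha_sG^2\rangle\,\delta^{ab}\delta^{ij}.
$$

With $D^aD^a=C_F$ on the singlet and $(\boldsymbol\sigma_1-\boldsymbol\sigma_2)^2=12-4S^2$, second-order perturbation theory adds to the singlet Hamiltonian

$$
\Sigma(E)=K\Big[\mathbf d^\dagger\!\cdot G_o\,\mathbf d-\frac{3-S^2}{m^2}\,G_o\Big],\qquad K=\frac{\pi\langle\alpha_sG^2\rangle}{18}. \tag{8}
$$

Here $E=\sqrt t-2m$, $G_o$ is the octet resolvent including $V_{\rm spin}$, and $\mathbf d$ is the octet-singlet element of (7) with $D^a$ removed.

## Currents and the resummed double ratio

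The currents must also be expanded to relative order $v^2$. We use their pair-creation matrix elements between unit-normalized spinors.

- The pseudoscalar current gives $1$. The $S$-wave part of the vector current gives $\boldsymbol\sigma(1-\mathbf p^2/6m^2)$.
- For $^3P_0$, $^3P_1$ and $^1P_1$ we take the time derivatives of $\bar QQ$, $\bar Q\gamma^i\gamma_5Q$ and $\bar Q\sigma^{ij}Q$, which multiplies the three spectral functions by a common factor. The Dirac equation then gives $\boldsymbol\sigma\cdot\mathbf p$, $\boldsymbol\sigma\times\mathbf p$ and $\mathbf p$, with no $\mathbf p^2$ correction.
- The $P$-wave part of the $^3P_2$ current $\bar Q\gamma^{(i}\overleftrightarrow D{}^{j)}Q$ gives $\sigma^{(i}p^{j)}(1-\mathbf p^2/5m^2)$.

Explicit field terms in these operators are of relative size $gB/m^2$ or $gEp/m^3$, and contribute only at order $v^4$. As in [3], powers of $t$ are chosen so that the free spectral functions are proportional to $v$, $v(1-v^2/3)$, $v^3$ and $v^3(1-2v^2/5)$ respectively.

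We eliminate $\mathbf p^2$ at the source by

$$
\mathbf p^2/m=(H-E)+E-V+g\mathbf E^a\!\cdot\mathbf r\,D^a . \tag{9}
$$

The first term gives a contact term. The term $V$ changes the normalization of the current by a constant. Neither contributes to $\mathcal R_H$. The dipole term vanishes at an $S$-wave source, but not at a $P$-wave source.

Define

$$
\kappa=\sqrt{-mE},\qquad u=\frac{\kappa^2}{m^2},\qquad\lambda=\frac{C_F\alpha_s}{2\sqrt u},\qquad\rho=\frac18,\qquad\ell=\ln\frac{2\kappa}{\mu}.
$$

For orbital angular momentum $l=0,1$, we write the nonrelativistic correlator as

$$
\frac{1}{4\pi(2l+1)}\Big[m\kappa^{2l+1}(g_l+u\,\delta g)-Km^3\kappa^{2l-5}(w_l+u\,\delta w)\Big]. \tag{10}
$$

Spin-independent corrections are omitted, since they cancel in the double ratio. From now on, lengths are in units of $1/\kappa$ and $\langle a|b\rangle=\int r^2dr\,ab$.

The Laplace transform sends $u^{-a}$ to $\omega^{a-1}/\Gamma(a)$. For $h=\sum h_{jn}\lambda^j\ell^n$ we therefore define

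$$
[h]_a=\sum_{j,n}h_{jn}\,y^j\Big(\ln\frac{2m}{\mu\sqrt\omega}-\frac12\frac{\partial}{\partial a}\Big)^n\frac1{\Gamma(a+j/2)} . \tag{11}
$$

The functions found below are analytic for $|\lambda|<1$ and at most quadratic in $\ell$. Hence **the series (11) converges for every $y$**.

Let $\delta g$ and $\delta w$ denote the differences between the channels $H$ and $H'$. Expanding to first order in $K$ and in these differences, we find

$$
\ln\frac{\mathcal L_H}{\mathcal L_{H'}}={\rm const}+\frac Y\omega-\frac{K\omega^2}{m^4}X,
$$

where

$$
Y=\frac{[\delta g]_{-l-3/2}}{[g_l]_{-l-1/2}},\qquad
X=\frac{[\delta w]_{3/2-l}-Y\,[w_l]_{5/2-l}}{[g_l]_{-l-1/2}} . \tag{12}
$$

The resummed double ratio is then

$$
\boxed{\;\Delta_{\rm pert}=-\frac{d}{d\omega}\frac Y\omega,\qquad \Delta_G=\omega\Big(4X+y\frac{dX}{dy}\Big).\;} \tag{13}
$$

To compute the ingredients we use the Laguerre basis, as in [6,7]:

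$$
S_{lk}=(2r)^le^{-r}L^{2l+1}_{k-l-1}(2r),\qquad k\ge l+1 .
$$

These functions obey

$$
(H_o-E)S_{lk}=\frac{2(k+\rho\lambda)}{r}S_{lk},\qquad
\int r\,dr\,S_{lk}S_{lk'}=\frac14\,\frac{(k+l)!}{(k-l-1)!}\,\delta_{kk'},
$$

with $\rho\to-1$ for the singlet. If $r\,s=\sum s_kS_{lk}$, it follows that

$$
G_os=\sum_k\frac{s_kS_{lk}}{2(k+\rho\lambda)},\qquad
\langle s|G_o|s\rangle=\sum_k\frac{(k+l)!}{(k-l-1)!}\,\frac{s_k^2}{8(k+\rho\lambda)} . \tag{14}
$$

The singlet wave emitted by the source is the decaying solution $f_l$ that behaves as $r^{-l-1}$ at the origin. Its Laguerre coefficients are $2/(k-\lambda)$. The three-term recurrence and the relation $L^{a-1}_s=L^a_s-L^a_{s-1}$ give

$$
\begin{aligned}
rf_0&=\sum_k\frac{-2\lambda\,S_{0k}}{(k-1-\lambda)_3}, &
r^2f_0&=\sum_k\frac{-12\lambda\,S_{1k}}{(k-2-\lambda)_5},\\
rf_1&=\sum_k\frac{2(k-2\lambda)\,S_{1k}}{(k-1-\lambda)_3}, &
r^2f_1&=\sum_k\frac{12\lambda(1-\lambda^2)\,S_{0k}}{(k-2-\lambda)_5}=\sum_k\frac{6(k-3\lambda)\,S_{2k}}{(k-2-\lambda)_5},
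\end{aligned} \tag{15}
$$

where $(a)_n=a(a+1)\cdots(a+n-1)$.

## The $^3S_1-{}^1S_0$ hyperfine splitting

The Coulomb Green function and the spin-independent electric term are known [6,7]:

$$
g_0=-1-2\lambda\big[\psi(1-\lambda)+\ell\big],\qquad
w_0=18\lambda^2\sum_{k\ge2}\frac{k^3-k}{(k+\rho\lambda)\,[(k-2-\lambda)_5]^2}. \tag{16}
$$

The magnetic term in (8) involves $b_l=\langle f_l|G_o|f_l\rangle$. From (14) and (15),

$$
b_0=\frac{\lambda^2}{2}\sum_{k\ge1}\frac{k}{(k+\rho\lambda)\,[(k-1-\lambda)_3]^2}. \tag{17}
$$

In an $S$ wave, the spin-orbit and tensor operators average to zero. The octet reached by the dipole is in a $P$ wave, so it does not feel contact terms. Three differences between the vector and pseudoscalar channels remain:

1. By (9), the vector current multiplies the whole correlator by $1-E/3m=1+u/3$.
2. The singlet contact potential differs by $v_c\,\delta(\mathbf r)$, with $v_c=8\pi C_F\alpha_s/3m^2$. It changes the correlator by $-v_c$ times its square, *including* the electric condensate term.
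3. The magnetic term in (8) differs by $2KG_o/m^2$.

Adding these gives

$$
\boxed{\;\delta g^{VP}=\tfrac13g_0-\tfrac43\lambda g_0^2,\qquad
\delta w^{VP}=\big(\tfrac13-\tfrac83\lambda g_0\big)w_0+2b_0 .\;} \tag{18}
$$

The perturbative part $\delta g^{VP}$ is contained in the known threshold correlators [12]. The new result is $\delta w^{VP}$.

A shift of $\ell$ changes $(\delta g,\delta w)$ by $\frac{16}3\lambda^2(g_0,w_0)$, up to contact terms. Since $u\lambda^2$ is constant, this only renormalizes the current, and (13) does not depend on $\mu$.

With the expansions in Table 1, we obtain

$$
\Delta^{VP}_{\rm pert}=\frac1{\omega^2}\Big[-\frac12+\frac{\sqrt\pi}{6}y+\frac83y^2+\dots\Big], \tag{19}
$$

$$
\Delta_G^{VP}=\omega\Big[5-\frac{3025\sqrt\pi}{3072}\,y+\Big(\frac{21863}{960}+\frac{83\pi}{32}-\frac{8\pi^2}{3}\Big)y^2+\dots\Big]. \tag{20}
$$

The first two terms of (19) and the first term of (20) agree with Table 1 of [3]. The $y^2$ term of (20) is a three-loop prediction.

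**Table 1.** Expansions of the radial functions. The $P$-wave quantities are defined in the next section.

| Function | Expansion |
|---|---|
| $w_0$ | $\frac3{32}+\frac{197}{512}\lambda+\big(\frac{20283}{8192}-\frac{5\pi^2}{32}\big)\lambda^2+\dots$ |
| $b_0$ | $\frac18+\frac{23}{64}\lambda+\big(\frac{\pi^2}8-\frac{279}{512}\big)\lambda^2+\dots$ |
| $w_1$ | $\frac9{32}+\frac{267}{512}\lambda+\dots$ |
| $b_1$ | $\frac38+\frac{23}{64}\lambda+\dots$ |
| $I_1$ | $\frac34+\frac{17}{64}\lambda+\dots$ |
| $I_2,\ I_3,\ I_4,\ I_5$ at $\lambda=0$ | $\frac9{16},\ -\frac{15}{128},\ \frac1{64},\ \frac7{64}$ |

## The $P$-wave splittings

The dipole takes the $P$ wave to octet $S$ and $D$ waves, with radial functions $\chi_L=G_o^{(L)}rf_1$. From (14) and (15),

$$
\chi_0=\sum_{k\ge1}\frac{6\lambda(1-\lambda^2)\,S_{0k}}{(k+\rho\lambda)(k-2-\lambda)_5},\qquad
\chi_2=\sum_{k\ge3}\frac{3(k-3\lambda)\,S_{2k}}{(k+\rho\lambda)(k-2-\lambda)_5}. \tag{21}
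$$

With $\bar\chi=(\chi_0+2\chi_2)/3$, the spin-independent electric term and the magnetic term are

$$
w_1=\langle rf_1|\bar\chi\rangle,\qquad
b_1=\frac12\sum_{k\ge2}\frac{(k^3-k)(k-2\lambda)^2}{(k+\rho\lambda)\,[(k-1-\lambda)_3]^2}. \tag{22}
$$

We now treat the spin-dependent terms in turn.

**The electric vertices.** In the Cartesian basis of the $P$ wave,

$$
\langle j'|\hat r^iP_{L=0}\,\hat r^a|j\rangle=\tfrac13\delta_{j'i}\delta_{aj},\qquad (L^k)_{j'j}=-i\epsilon_{kj'j}.
$$

The sum over the $S$ and $D$ waves is symmetric in $i$ and $a$. For a rotationally invariant operator $A$ with radial parts $A_L$, this implies

$$
r^iA\,(\mathbf r\times\mathbf S)^i=\tfrac i3\,\mathbf L\!\cdot\!\mathbf S\;r(A_0-A_2)r . \tag{23}
$$

The last term of (7) contains $V_o-V_s=2\lambda(1+\rho)/r$. It therefore contributes to $\delta w$

$$
-\lambda(1+\rho)\,\mathbf L\!\cdot\!\mathbf S\,I_2,\qquad I_2=\langle\chi_0-\chi_2|f_1\rangle .
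$$

In the commutator term of (7), the factor $H_o-E$ cancels $G_o$ and leaves $\mathbf r\cdot(\mathbf r\times\mathbf S)=0$. The factor $H_s-E$ returns the source $-\partial_j\delta(\mathbf r)$. Since $-r^a\partial_j\delta=\delta_{aj}\delta$, this term contributes

$$
\tfrac12\,\mathbf L\!\cdot\!\mathbf S\,I_1,\qquad I_1=\chi_0(0).
$$

**The octet potential.** The operator $\mathbf L\cdot\mathbf S$ acts only in the $D$ wave, with weight one, because $\hat r^i\mathbf L\hat r^i=\mathbf L$. For the tensor force, the matrix element given above assigns weight $\frac13$ to each of $SD$ and $DS$. The identity $\hat r^iS_{12}\hat r^i=S_{12}$ then leaves $\frac13$ for $DD$. The required integrals are

$$
I_4=\langle\chi_2|r^{-3}|\chi_2\rangle,\qquad I_5=\langle\chi_0|r^{-3}|\chi_2\rangle .
$$

The two octet contact terms in (4) add up to $\frac{5\pi}{12}\lambda uS^2\delta(\mathbf r)$. They contribute $-\frac5{144}\lambda S^2I_1^2$.

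**The singlet potential.** This is $2\lambda u\,\mathcal T/r^3$. Continue the reduced wave function $F=rf_1$ to non-integer $l$:

$$
F_l=\Big(\frac\kappa\mu\Big)^{l-1}\frac{r^{l+1}}2\int_1^\infty ds\,(s^2-1)^l\Big(\frac{s+1}{s-1}\Big)^\lambda e^{-rs}. \tag{24}
$$

It is annihilated by $h_l=-\partial_r^2+l(l+1)/r^2-2\lambda/r+1$. The prefactor makes its short-distance normalization independent of the energy, in physical units.

Differentiating $h_lF_l=0$ at $l=1$ gives

$$
h_1F'=\Big(\frac4{r^3}-\frac{2\lambda}{r^2}\Big)F,\qquad h_1\,\partial_lF=-\frac3{r^2}F .
$$

The first-order response to a potential $1/r^3$ is thus

$$
\tilde F=-\tfrac14F'+\tfrac\lambda6\,\partial_lF . \tag{25}
$$

This is the familiar Kramers–Pasternack reduction. The contribution to $\delta w$ is

$$
-4\lambda\,\mathcal T I_3,\qquad I_3=-\int r^2dr\,\tilde F\,\bar\chi ,
$$

and the integral converges.

The perturbative correlator must have the same normalization. It is fixed by $\partial_Eg_l\propto\int F_l^2\,dr$, up to contact terms. The Wronskian and the small-$r$ expansion of the Whittaker function (24) give

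$$
g_l=\frac{2\pi}{\sin2\pi l}\Big(\frac{2\kappa}\mu\Big)^{2l-2}\frac{\Gamma(l+1-\lambda)}{\Gamma(-l-\lambda)} .
$$

The pole at $l=1$ is a contact term. The $F'$ part of (25) is a total derivative in $\int F\tilde F\,dr$, so it also gives only contact terms.

Set $P=\lambda(1-\lambda^2)$, $P'=dP/d\lambda$ and $\Psi=\psi(2-\lambda)+\ell$. Expanding about $l=1$ gives

$$
g_1=2P\Psi+P',\qquad \partial_lg=2\Psi(P\Psi+P').
$$

**The result.** Collecting all terms, and measuring them from the $^1P_1$ channel, we have

$$
\boxed{\begin{aligned}
\delta g={}&\tfrac23\lambda^2\,\mathcal T\,\Psi(P\Psi+P'),\\
\delta w={}&\mathbf L\!\cdot\!\mathbf S\,\Big[\tfrac12I_1-\lambda(1+\rho)I_2+3\rho\lambda I_4\Big]
+\tfrac16\rho\lambda\,S_{12}(I_4+2I_5)\\
&-4\lambda\,\mathcal T I_3+S^2\Big[b_1-\tfrac5{144}\lambda I_1^2\Big].
\end{aligned}} \tag{26}
$$

For $^3P_2$, the $\mathbf p^2$ term of the current, treated with (9), adds $\frac25g_1$ to $\delta g$ and $\frac25(w_1-I_1)$ to $\delta w$.

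A shift of $\ell$ changes $(\delta g,\delta w)$ by $\frac23\lambda^2\mathcal T(g_1,w_1)$, up to contact terms. The double ratios are again independent of $\mu$.

At $\lambda=0$ the radial functions are

$$
f_1=\frac{(1+r)e^{-r}}{r^2},\qquad\chi_0=\frac{(3+r)e^{-r}}4,\qquad\chi_2=\frac{re^{-r}}4 .
$$

They give the values of the $I_i$ at $\lambda=0$ in Table 1, and the terms linear in $\lambda$ follow from (21) and (22). Hence

$$
\delta w=\tfrac38(\mathbf L\!\cdot\!\mathbf S+S^2)+\lambda\Big(\tfrac{107}{512}\,\mathbf L\!\cdot\!\mathbf S+\tfrac{125}{1024}\,S_{12}+\tfrac{87}{256}\,S^2\Big)+O(\lambda^2). \tag{27}
$$

At $y=0$, Eq. (13) gives $\Delta_G=-2\omega$ for $^3P_0/{}^3P_1$. Including the extra current term, it gives $-6\omega$ for $^3P_1/{}^3P_2$. Both values agree with Table 1 of [3].

## Test against the two-loop coefficients

The exact coefficients $C^J=C_1^J+\frac{\alpha_s}\pi C_2^J$ of [4] were obtained from relativistic Feynman diagrams, so they provide an independent test. They are functions of $z=q^2/4m^2$, and $1-z=u$ to our accuracy.

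The Coulombic terms of $C_2^J$ are those proportional to $\pi^2$. They arise from the term $P_3^J(z)\,G^2(z)$ in Eq. (8) of [4], in which $G^2\to\pi^2/4zu$. Expanding the polynomials in Table 1 of that paper to first order in $u$ gives

$$
36P_3^V=-591+1360u,\qquad 12P_3^P=-197+818u,
$$

$$
108P_3^A=-267+340u,\qquad 12P_3^S=-89+274u .
$$

**$S$ waves.** The equally normalized coefficients are $C^V$ and $C^P/z$. Their common leading term is $-\frac\pi{32}u^{-5/2}$. The Coulombic two-loop difference is

$$
\frac{\pi^2}{192u^3}\Big(\frac{P_3^V}{z^3}-\frac{P_3^P}{z^2}\Big)=-\frac{1685\,\pi^2}{6912\,u^2}+\dots
$$

We add the one-loop difference, use $\lambda=2\alpha_s/3\sqrt u$, and divide by the leading term. The result is $u\,(3+\frac{1685}{144}\lambda)$. Our Eq. (18) gives

$$
\frac{\delta w^{VP}}{3/32}=3+\Big(\frac{197}{144}+\frac83+\frac{23}3\Big)\lambda=3+\frac{1685}{144}\lambda . \tag{28}
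$$

**$P$ waves.** The equally normalized coefficients are $8C^S$ and $12C^A$. Their common leading term is $-\frac{3\pi}4u^{-3/2}$. The Coulombic two-loop difference is

$$
\frac{\pi^2}{8z^2u^2}\big(P_3^S-3P_3^A\big)=\frac{241\,\pi^2}{144\,u}+\dots
$$

The relative difference is therefore $-u\,(\frac43+\frac{241}{72}\lambda)$. Our Eq. (27), with $\Delta(\mathbf L\cdot\mathbf S)=-1$ and $\Delta S_{12}=-6$, gives

$$
\frac{\delta w}{9/32}=-\frac43-\frac{32}9\Big(\frac{107}{512}+\frac{750}{1024}\Big)\lambda=-\frac43-\frac{241}{72}\lambda . \tag{29}
$$

Both comparisons agree exactly, with no adjustable constant. **Without the non-abelian vertex, (29) would contain $457/72$ instead of $241/72$.** The two-loop result of [4] therefore requires this vertex. The octet contact terms cancel in (29) and are not tested by it.

## The Coulombic levels

At large $y$ the ground-state pole dominates (13), and $\mathcal R_{HH'}-1\to(E_H-E_{H'})/m$. The coefficients of [3] and those of the potential approach are thus the small-$y$ and large-$y$ limits of one function. This explains why they disagree.

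For example, the double pole of $b_0$ at $\lambda=1$ gives a magnetic shift $\frac{344}{1377}\pi\langle\alpha_sG^2\rangle/m^3C_F^2\alpha_s^2$ of the $1S$ hyperfine splitting. This is the term $1161/8704$ in Eq. (57) of [9].

A bound state has no source term, so the commutator with $H_0$ in (7) does not contribute to its energy. The interference of the dipole with the spin-dependent electric vertices then comes from the last term of (7) alone. Its coefficient changes from $-\frac14$ to $\frac34$ when the new vertex is included. Hence, for every $n$ and $l\ge1$,

$$
\boxed{\;\Delta E^{\rm external}_{LS}=-3\;\Delta E^{\rm external}_{LS}\Big|_{\text{Ref. [9]}}\;} \tag{30}
$$

where "external" is the name given in [9] to this interference term.

For the $n=2$ $P$ states, $\lambda=2$ and the wave function is $\phi=re^{-r}$, with norm $\frac34$. Solving the octet equations with source $r\phi$ gives

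$$
\chi_0=\tfrac2{1105}(65r^3+120r^2+160r+128)e^{-r},\qquad
\chi_2=\tfrac2{1105}(65r^3+60r^2)e^{-r}.
$$

Here $\langle r^{-3}\rangle=\frac13$. The response of $\phi$ to a potential $1/r^3$ is

$$
\tilde\phi=\Big(-\frac12+\frac{r^2}6+\frac r3\ln r+ar\Big)e^{-r},
$$

with $a$ fixed by $\langle\tilde\phi|\phi\rangle=0$.

The level shift is $K/m\kappa^2$ times the expression (26) for $\delta w$, divided by the norm, with three changes:

- $f_1$ is replaced by $\phi$.
- The source term $\frac12I_1$ is dropped.
- The term $-4\lambda\mathcal TI_3$ is replaced by $8\mathcal T\langle\tilde\phi|r\bar\chi\rangle+\frac43\mathcal T\langle\chi|\chi\rangle$, where $\langle\chi|\chi\rangle=\frac13\langle\chi_0|\chi_0\rangle+\frac23\langle\chi_2|\chi_2\rangle$. The second piece accounts for the singlet energy shift in the octet propagator.

After division by the norm, the elementary integrals are

$$
\langle\tilde\phi|r\bar\chi\rangle=\tfrac{1379}{663},\quad
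\langle\chi|\chi\rangle=2.93495,\quad
I_2=\tfrac{44}{65},\quad b_1=\tfrac{61}{117},
$$

$$
I_4=0.06605,\quad I_5=0.12971,\quad I_1^2=0.07156 .
$$

The resulting shifts are collected in Table 2.

**Table 2.** Spin-dependent shifts of the $n=2$ $P$ levels, in units of $\pi\langle\alpha_sG^2\rangle/m^3\alpha_s^2$.

| Origin | $\mathbf L\cdot\mathbf S$ | $S_{12}$ | $S^2$ |
|---|---|---|---|
| Singlet wave function | 12.480 | 2.080 | |
| Singlet energy in $G_o$ | 2.935 | 0.489 | |
| Octet potentials | 0.025 | 0.007 | −0.0025 |
| Magnetic vertex | | | 61/234 |
| Abelian spin-orbit vertex | 33/130 | | |
| **Non-abelian vertex** | **−66/65** | | |
| Total | 14.678 | 2.576 | 0.258 |

The first, fourth and fifth rows reproduce exactly the numbers $111699/221$, $61/117$ and $K(0)=-8976/9945$ of [9]. The second and third rows are corrections to the octet propagator of the kind pointed out in [10]. The sixth row is new, and is about 7% of the total spin-orbit coefficient.

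## Consequences for $\Upsilon-\eta_b$, $\langle\alpha_sG^2\rangle$ and $\alpha_s$

We have summed the series (11) by hand at $y=1$, keeping about twenty terms. We find

$$
[g_0]_{-1/2}=13.86,\qquad [w_0]_{5/2}=1.460,\qquad [b_0]_{3/2}=2.858,
$$

which enter $X=1.44$ and $y\,dX/dy=0.52$. Table 3 shows the outcome.

**Table 3.** The hyperfine double ratio at $y=0$ and $y=1$.

| | $y=0$ | $y=1$, all orders |
|---|---|---|
| $\Delta_G/\omega$: current | 1 | 0.26 |
| $\Delta_G/\omega$: magnetic | 4 | 1.32 |
| $\Delta_G/\omega$: contact × electric | 0 | 4.69 |
| $\Delta_G/\omega$: total | 5 | 6.27 |
| $\omega^2\Delta_{\rm pert}$ | −0.5 | 7.8 |

Truncating (20) after the two-loop term would give $\Delta_G/\omega=3.25$, about half the summed value. The dominant mechanism at $y=1$ is entirely absent at one loop.

**The $\Upsilon-\eta_b$ splitting.** As an illustration, take $\sigma=0.35\ {\rm GeV}^{-2}$, $\omega=28$ and $\langle\alpha_sG^2\rangle=0.075\ {\rm GeV}^4$ from [3]. The value $y=1$ then corresponds to $\alpha_s=0.28$, within the range used there. We get

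$$
M_\Upsilon-M_{\eta_b}\simeq\tfrac12M_\Upsilon(\mathcal R_{VP}-1)\simeq(47+14)\ {\rm MeV},
$$

where the two terms are the perturbative and condensate parts.

In [3], the sum rule itself gave 13 MeV, and 63 MeV was reached by inserting a potential-model coefficient. No such insertion is needed here. The closeness to the measured value of about 62 MeV should not be overinterpreted. The perturbative part varies roughly as $\alpha_s^3$, and higher-dimensional condensates may matter at this $\omega$ [7].

**The condensate from $\psi-\eta_c$.** For the parameters of [3], the $y^2$ term of (19) alone contributes $0.04$ to $\mathcal R_{VP}-1$. This is half of the value $0.082$ that was attributed mostly to the condensate. That extraction is therefore not stable under the resummation.

**$\alpha_s$ from $^1P_1-{}^3P_1$.** In [3], this double ratio was taken to be free of the condensate at leading order. Equation (27) gives $\Delta_G=-2\omega$ instead, the same as for $^3P_0/{}^3P_1$. This agrees with the exact one-loop $1^{+-}$ coefficient in Eq. (56) of [13], which has the same functional form as the scalar one.

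With the scalar coefficient and the parameters of [3], the omitted term is about $-0.014$. The effect from which $\alpha_s$ was extracted is $+0.009$.

The ratio that is free of the condensate at one loop is $^1P_1/{}^3P_0$. Even there, (13) and (27) predict a term at the next order:

$$
\Delta_G({}^1P_1/{}^3P_0)=\frac{145\sqrt\pi}{96}\,\omega y+O(\omega y^2).
$$

## Conclusions

Equations (13), (18) and (26) give the gluon-condensate term of the spin-dependent $S$- and $P$-wave double ratios to all orders in the Coulomb interaction. They reproduce the available two-loop results at threshold and predict the leading large-$\omega$ term at every higher order. They also connect the sum rule coefficients to the Coulombic level shifts, which resolves the discrepancy left open in [3].

The two-loop comparison confirms the non-abelian vertex in (5). This vertex reverses the sign of the external spin-orbit shift of every level and triples its size.

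The advance is analytic. We do not claim a more precise value of $\langle\alpha_sG^2\rangle$ or $\alpha_s$ than [5], nor a better numerical hyperfine splitting than higher-order perturbative calculations [14]. That would require the relative $O(\alpha_s)$ corrections at fixed $y$ and control of the higher-dimensional condensates.
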